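\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\omg}{{\widehat{\omega}}}
\newcommand{\nug}{{\widehat{\nu}}}
\newcommand{\sig}{{\widehat{\sigma}}}

\begin{document}

\title[Bergman projections on growth spaces: a short proof]
{A short proof of the characterization of bounded Bergman projections on growth spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

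\begin{abstract}
Let $\omega$ and $\nu$ be radial weights on the unit disc, and suppose that the tail
$\widehat\nu(r)=\int_r^1\nu(s)\,ds$ is upper doubling. Moreno, Pel\'aez and Taskinen
determined when the Bergman projection $P_\omega$ is bounded on the growth space
$L^\infty_{\widehat\nu}$. We give a short, self-contained proof of their theorem.
Necessity is obtained from explicit test functions, with no information on the size of the
Bergman kernel. Sufficiency is obtained from the first differences of the Taylor
coefficients of the kernel, the Cauchy--Schwarz inequality and Parseval's identity.
The same argument covers the case where the doubling hypothesis is placed on $\omega$,
and the case of a Bloch type target space.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

The Bergman kernel of a general radial weight is known only through its Taylor
coefficients. Boundedness results for the associated projection therefore tend to rest on
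sharp kernel estimates, which take considerable work to prove. This is the case for the
characterization of bounded projections on growth spaces due to Moreno, Pel\'aez and
Taskinen \cite{MPT}. The aim of this note is to prove that characterization from first
principles. We begin with the definitions.

A radial weight is a nonnegative function $\sigma\in L^1([0,1))$ whose tails
$\sig(r)=\int_r^1\sigma(s)\,ds$ are positive for all $0\le r<1$. Its moments are
$\sigma_x=\int_0^1s^x\sigma(s)\,ds$, $x\ge0$. Functions on $[0,1)$ are extended radially to
the unit disc $\D$, and $dA$ is area measure divided by $\pi$. The Bergman projection
induced by a radial weight $\om$ is
$$
P_\om f(z)=\int_\D f(\zeta)K(z\overline\zeta)\,\om(\zeta)\,dA(\zeta),
\qquad K(z)=\sum_{n=0}^\infty\frac{z^n}{2\om_{2n+1}}.
$$
The series converges in $\D$ because $\om_x\ge\rho^x\omg(\rho)$ for every $0<\rho<1$.
For a second radial weight $\nu$, the growth space $L^\infty_\nug$ consists of the
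measurable functions on $\D$ with
$\|f\|=\operatorname{ess\,sup}_{\D}|f|\,\nug<\infty$, and $H^\infty_\nug$ is its subspace of
analytic functions. When we say that $P_\om$ is bounded on $L^\infty_\nug$, it is
understood that the integral above exists for each $f$ in this space.

We write $\sigma\in\DD$ if $\sig(r)\le C\sig\left(\frac{1+r}{2}\right)$ for some $C$ and all
$0\le r<1$. We write $\sigma\in\Dd$ if $\sig\left(1-\frac{1-r}{L}\right)\le q\,\sig(r)$ for
some $L>1$, some $q<1$ and all $0\le r<1$. Finally, $\DDD=\DD\cap\Dd$. The main theorem of
\cite{MPT} is the following.

\begin{theorem}[{\cite[Theorem~1]{MPT}}]\label{th:main}
For radial weights $\om$ and $\nu$ with $\nu\in\DD$, these statements are equivalent:
\begin{itemize}
\item[\rm(i)] $P_\om:L^\infty_\nug\to H^\infty_\nug$ is bounded;
\item[\rm(ii)] $\nu\in\Dd$ and
\begin{equation}\label{eq:M}
\sup_{x\ge0}\frac{\nu_x}{\om_{2x}}\left(\frac{\om}{\nug}\right)_x<\infty;
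\end{equation}
\item[\rm(iii)] $\om\in\DD$, $\nu\in\Dd$ and
\begin{equation}\label{eq:T}
\sup_{0\le r<1}\frac{\nug(r)}{\omg(r)}\int_r^1\frac{\om(s)}{\nug(s)}\,ds<\infty;
\end{equation}
\item[\rm(iv)] $\om/\nug\in\DDD$ and $\nu\in\Dd$.
\end{itemize}
\end{theorem}

The proof in \cite{MPT} depends on the two-sided estimate of Pel\'aez and R\"atty\"a
\cite[Theorem~1]{PR16} for the integral means of $K$, valid when $\om\in\DD$. The lower
bound is used to show that $\nu\in\Dd$ is necessary, and the upper bound gives
sufficiency. Pennanen, R\"atty\"a, Wang and Wu \cite{PRWW} have recently found a more direct
route to the upper bound, through a sharp pointwise estimate for $K$. They use differences
of an order $N$ that depends on the weight, an induction on $N$, and Fa\`a di Bruno's
formula. Li and Wang \cite{LW} give another proof of pointwise estimates of this kind.

We use none of these results. The necessity of $\nu\in\Dd$ follows by applying $P_\om$ to
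a single function, a sawtooth in the angular variable divided by $\nug$. For sufficiency
we need only the inequality
\begin{equation}\label{eq:key}
\frac1{2\pi}\int_0^{2\pi}|K'(re^{i\theta})|\,d\theta\le C\,\frac{K(r)-K(0)}{r},
\qquad 0<r<1,\quad\om\in\DD.
\end{equation}
It can be deduced from \cite{PR16} or \cite{PRWW}, but in this form it has a proof of a few
lines, in which first differences suffice for every weight in $\DD$. Moreover, its
right-hand side is a power series, so integrating it against $\om/\nug$ produces the moments
in \eqref{eq:M} directly. The relations between (ii), (iii) and (iv) come from the standard
comparison of moments with tails and the two elementary inequalities in
Lemma~\ref{le:product}.

Several of the ideas have earlier sources. Bounding an $L^1$ norm by an $L^2$ norm of
differences of coefficients is the classical device behind the Carlson--Beurling inequality
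\cite{Beurling,Carlson}. Products of $K$ with powers of $1-z$ are estimated in
\cite[Lemma~5]{PR24}, for exponents $p\ge2$, and in \cite{PRWW}. The sawtooth comes from the
usual proof of Hardy's inequality \cite[Chapter~3]{Duren}, and that inequality is used in
\cite[Section~3.2]{MPT} to show that $P_\om$ is unbounded on $L^\infty$. Testing on a single
angular frequency is also standard; see for instance \cite[Section~2]{LW}. Our inequality
\eqref{eq:nec} is \cite[Proposition~11]{MPT}, and our steps
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are shortened variants of arguments in
\cite[Section~4.1]{MPT}.

The other characterizations for doubling weights in \cite{MPT} require only a few more
lines. The next result contains \cite[Theorem~3]{MPT}, where the fourth condition includes
the requirement $\nu\in\DD$.

\begin{theorem}\label{th:omega}
Let $\om\in\DD$ and let $\nu$ be any radial weight. Then each of the statements
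{\rm(i)--(iv)} of Theorem~\ref{th:main} implies $\nu\in\DD$. Hence they are again equivalent.
\end{theorem}

Let $B^\infty_\nug$ be the space of analytic functions $f$ on $\D$ for which the seminorm
$\sup_{z\in\D}(1-|z|)\nug(z)|f'(z)|$ is finite.

\begin{theorem}[{\cite[Theorems~5 and~6]{MPT}}]\label{th:bloch}
For radial weights $\om$ and $\nu$, at least one of which is in $\DD$, these statements are
equivalent:
\begin{itemize}
\item[\rm(i)] $P_\om:L^\infty_\nug\to B^\infty_\nug$ is bounded;
\item[\rm(ii)] \eqref{eq:M} holds;
\item[\rm(iii)] $\om\in\DD$ and \eqref{eq:T} holds.
\end{itemize}
\end{theorem}

Section~\ref{sec2} contains the facts on weights, and Section~\ref{sec3} those on the kernel
and the projection. The three theorems are proved in Section~\ref{sec4}. The notation
$A\lesssim B$ stands for $A\le CB$, with $C$ depending only on the weights and on parameters
that have been fixed, and $A\asymp B$ stands for $A\lesssim B\lesssim A$.

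\section{Preliminary results on radial weights}\label{sec2}

For a radial weight $\sigma$, put
$$
\sigma^*(x)=\sig\left(1-\frac1x\right),\qquad x\ge1.
$$
Both $\sigma_x$ and $\sigma^*(x)$ are positive and non-increasing in $x$, so estimates
$\lesssim$ between such quantities need only be checked for large $x$. Every radial weight
satisfies
\begin{equation}\label{eq:always}
\sigma^*(x)\lesssim\sigma_x\lesssim\sigma_{x+3},\qquad x\ge1.
\end{equation}
Indeed, $\sigma_x\ge(1-1/x)^x\sigma^*(x)\ge\sigma^*(x)/4$ for $x\ge2$. Also, $\log\sigma_x$
is convex in $x$ by H\"older's inequality, so $\sigma_{x+3}/\sigma_x\ge\sigma_3/\sigma_0$.

In this notation, $\sigma\in\DD$ means $\sigma^*(x)\lesssim\sigma^*(2x)$, and $\sigma\in\Dd$
means $\sigma^*(Lx)\le q\sigma^*(x)$. (Requiring these inequalities only for $x\ge x_0$, as in
\cite{MPT}, gives the same classes. For $\Dd$, replace $L$ by $Lx_0$.) Iteration gives
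exponents $\alpha,\beta>0$ such that, for $1\le x\le y$,
\begin{equation}\label{eq:powers}
\frac{\sigma^*(x)}{\sigma^*(y)}\lesssim\left(\frac yx\right)^\beta\ \text{ if }\sigma\in\DD,
\qquad
\frac{\sigma^*(y)}{\sigma^*(x)}\lesssim\left(\frac xy\right)^\alpha\ \text{ if }\sigma\in\Dd.
\end{equation}

The following lemma is well known \cite[Lemma~2.1]{Pel}. We include the usual proof.

\begin{letterlemma}\label{le:moments}
A radial weight $\sigma$ is in $\DD$ if and only if $\sigma_x\lesssim\sigma_{2x}$ for
$x\ge0$. In that case $\sigma_x\asymp\sigma^*(x)$ for $x\ge1$.
\end{letterlemma}

\begin{proof}
By \eqref{eq:always}, it is enough to show that either condition implies
$\sigma_x\lesssim\sigma^*(x)$. Let $\sigma\in\DD$. Divide $[0,1)$ according to the integer
part $k$ of $x(1-s)$, and use $s^x\le e^{-x(1-s)}$ and \eqref{eq:powers} to get
$$
\sigma_x\le\sum_{k=0}^\infty e^{-k}\sigma^*\left(\max\left\{1,\frac{x}{k+1}\right\}\right)
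\lesssim\sigma^*(x)\sum_{k=0}^\infty e^{-k}(k+1)^\beta\lesssim\sigma^*(x).
$$
Suppose instead that $\sigma_x\le C\sigma_{2x}$, and fix $L\ge1$ with $Ce^{-L}\le\frac12$.
Splitting the integral at $1-1/x$ gives
$$
\sigma_{2Lx}\le\sigma^*(x)+e^{-L}\sigma_{Lx}\le\sigma^*(x)+\tfrac12\sigma_{2Lx}.
$$
Hence $\sigma_x\lesssim\sigma_{2Lx}\le2\sigma^*(x)$.
\end{proof}

From now on we write
$$
\mu=\om/\nug.
$$
Each of the statements in Theorems~\ref{th:main} and~\ref{th:bloch} forces
$\mu\in L^1([0,1))$. To see this, consider $P_\om(1/\nug)(0)$, or take $x=0$ in \eqref{eq:M},
or take $r=0$ in \eqref{eq:T}; for $\mu\in\DDD$ it is part of the definition. We therefore
assume throughout that $\mu$ is a radial weight. Then \eqref{eq:M} reads
$\mu_x\nu_x\lesssim\om_{2x}$, and \eqref{eq:T} reads $\mu^*\nu^*\lesssim\om^*$.

\begin{lemma}\label{le:product}
For $x,y\ge0$,
\begin{equation}\label{eq:prodM}
\om_{x+y}\le\mu_x\nu_y.
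\end{equation}
For $1\le x\le y$,
\begin{equation}\label{eq:prodT}
\nu^*(y)\bigl(\mu^*(x)-\mu^*(y)\bigr)\le\om^*(x)
\le\nu^*(x)\bigl(\mu^*(x)-\mu^*(y)\bigr)+\nu^*(y)\mu^*(y).
\end{equation}
In particular, $\om^*\le\mu^*\nu^*$, so \eqref{eq:T} is the same as $\om^*\asymp\mu^*\nu^*$.
\end{lemma}

\begin{proof}
Since $\om=\mu\nug$ and $s^y\nug(s)\le\int_s^1t^y\nu(t)\,dt\le\nu_y$, we get
\eqref{eq:prodM}. For \eqref{eq:prodT}, split the integral
$\om^*(x)=\int_{1-1/x}^1\mu(s)\nug(s)\,ds$ at $1-1/y$ and use that $\nug$ is non-increasing.
The last assertion is the case $y=x$.
\end{proof}

\section{Preliminary results on the kernel and the projection}\label{sec3}

We write $M_1(r,F)=\frac1{2\pi}\int_0^{2\pi}|F(re^{i\theta})|\,d\theta$, and
$a_n=1/(2\om_{2n+1})$ for the Taylor coefficients of $K$. The next proposition is
inequality \eqref{eq:key}.

\begin{proposition}\label{pr:kernel}
If $\om\in\DD$, then $M_1(r,K')\lesssim\sum_{n\ge1}a_nr^{n-1}$ for $0\le r<1$.
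\end{proposition}

\begin{proof}
The sequence $(a_n)$ is increasing. Since $ns^{n-1}(1-s^2)\le2(1-s^n)\le2$ on $[0,1]$,
Lemma~\ref{le:moments} gives
$$
n(a_n-a_{n-1})=\frac{a_n}{\om_{2n-1}}\int_0^1ns^{2n-1}(1-s^2)\om(s)\,ds
\le2a_n\frac{\om_n}{\om_{2n}}\lesssim a_n,\qquad n\ge1.
$$
Thus $(1-z)zK'(z)=\sum_{n\ge1}b_nz^n$, where $b_n=a_{n-1}+n(a_n-a_{n-1})$ satisfies
$0\le b_n\lesssim a_n$. Put $S=\sum_{n\ge1}a_nr^n$. By monotonicity,
$$
a_nr^n=(1-r)\sum_{k\ge n}a_nr^k\le(1-r)S,\qquad n\ge1.
$$
Now apply the Cauchy--Schwarz inequality to the product of $(1-z)^{-1}$ and $(1-z)zK'(z)$,
and then Parseval's identity to each factor:
\[
r^2M_1(r,K')^2\le\frac1{1-r^2}\sum_{n\ge1}b_n^2r^{2n}
\lesssim\frac1{1-r}\sum_{n\ge1}(a_nr^n)^2\le S^2.\qedhere
\]
\end{proof}

The action of $P_\om$ on $L^\infty_\nug$ is governed by the numbers
$$
\lambda_n=\frac{\mu_{n+1}}{\om_{2n+1}}=2a_n\mu_{n+1},\qquad n\ge0.
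$$

\begin{proposition}\label{pr:projection}
{\rm(a)} Let $g\in L^\infty(0,2\pi)$ have Fourier coefficients $c_n$, and let
$f(se^{i\theta})=g(\theta)/\nug(s)$. Then $\|f\|=\|g\|_\infty$ and
$$
P_\om f(z)=\sum_{n\ge0}\lambda_nc_nz^n.
$$

{\rm(b)} Let $\om\in\DD$ and $f\in L^\infty_\nug$ with $\|f\|\le1$. Then, for $|z|=r<1$,
$$
|(P_\om f)'(z)|\lesssim\sum_{n\ge1}\lambda_nr^{n-1},
\qquad
|P_\om f(z)|\lesssim\lambda_0+\sum_{n\ge1}\frac{\lambda_n}{n}r^n.
$$
\end{proposition}

\begin{proof}
For $f\in L^\infty_\nug$ we have $|f|\om\le\|f\|\mu$, which is integrable, and the series
for $K(z\overline\zeta)$ converges uniformly for $\zeta\in\D$ and $z$ in a compact subset of
$\D$. Hence $P_\om f$ is analytic, and we may integrate term by term and differentiate
under the integral sign. Part (a) follows in polar coordinates. In (b),
Proposition~\ref{pr:kernel} gives
$$
|(P_\om f)'(z)|\le2\int_0^1s^2M_1(rs,K')\mu(s)\,ds
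\lesssim\sum_{n\ge1}2a_n\mu_{n+1}r^{n-1}.
$$
Integrate this along a radius, and note that $|P_\om f(0)|\le2a_0\mu_1=\lambda_0$.
\end{proof}

\section{Boundedness of the Bergman projection on growth spaces}\label{sec4}

\subsection{The doubling hypothesis on $\nu$}\label{sec4.1}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i).

\smallskip
(i)$\Rightarrow$(ii). Proposition~\ref{pr:projection}(a) with $g(\theta)=e^{in\theta}$ gives
$\nug(r)\lambda_nr^n\le\|P_\om\|$. Given $x\ge2$, choose $r=1-1/x$ and
$n=\lfloor x\rfloor-1$. Then $r^n\ge1/4$ and $n+1\le x<n+2$, so by \eqref{eq:always}
\begin{equation}\label{eq:nec}
\nu^*(x)\mu_x\le\nu^*(x)\mu_{n+1}\lesssim\om_{2n+1}\lesssim\om_{2n+4}\le\om_{2x}.
\end{equation}
Since $\nu_x\asymp\nu^*(x)$ by Lemma~\ref{le:moments}, this is \eqref{eq:M}.

Next take $g(\theta)=i(\pi-\theta)$, for which $c_0=0$ and $c_n=1/n$ when $n\ge1$. Let
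$x\ge1$ and $L>2$, and evaluate $P_\om f$ at $r=1-1/(Lx)$. For $x\le n\le Lx$ we have
$r^n\ge1/4$, and $\lambda_n\ge1/\nu_n\ge1/\nu_x$ by \eqref{eq:prodM}. Therefore
$$
\pi\|P_\om\|\ge\nug(r)\sum_{n\ge1}\frac{\lambda_n}{n}r^n
\ge\frac{\nu^*(Lx)}{4\nu_x}\sum_{x\le n\le Lx}\frac1n
\ge\frac{\nu^*(Lx)}{4\nu_x}\log\frac L2.
$$
As $\nu_x\lesssim\nu^*(x)$, a sufficiently large $L$ gives
$\nu^*(Lx)\le\frac12\nu^*(x)$ for all $x\ge1$. Thus $\nu\in\Dd$.

\smallskip
(ii)$\Rightarrow$(iii). By \eqref{eq:prodM}, Lemma~\ref{le:moments} and \eqref{eq:M},
$$
\om_{3x/2}\le\mu_x\nu_{x/2}\lesssim\mu_x\nu_x\lesssim\om_{2x},\qquad x\ge0.
$$
Since $(4/3)^3>2$, three applications give $\om_x\lesssim\om_{2x}$, so $\om\in\DD$ by
Lemma~\ref{le:moments}. Then \eqref{eq:T} follows from
\begin{equation}\label{eq:MtoT}
\mu^*(x)\nu^*(x)\lesssim\mu_x\nu_x\lesssim\om_{2x}\lesssim\om^*(x).
\end{equation}

\smallskip
(iii)$\Rightarrow$(iv). We have $\mu\in\DD$, because
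\begin{equation}\label{eq:mu}
\mu^*(x)\asymp\frac{\om^*(x)}{\nu^*(x)}\lesssim\frac{\om^*(2x)}{\nu^*(2x)}\le\mu^*(2x).
\end{equation}
Choose $0<c<1$ with $c\mu^*\nu^*\le\om^*$. Since $\nu\in\Dd$, \eqref{eq:powers} provides
$L>1$ with $\nu^*(Lx)\le\frac c2\nu^*(x)$ for all $x\ge1$. The right-hand inequality in
\eqref{eq:prodT}, taken with $y=Lx$ and divided by $\nu^*(x)$, yields
$$
c\mu^*(x)\le\mu^*(x)-\mu^*(Lx)+\frac c2\mu^*(x).
$$
Hence $\mu^*(Lx)\le(1-\frac c2)\mu^*(x)$, and $\mu\in\Dd$.

\smallskip
(iv)$\Rightarrow$(i). Choose $L>1$ and $q<1$ with $\mu^*(Lx)\le q\mu^*(x)$. The left-hand
inequality in \eqref{eq:prodT} gives
\begin{equation}\label{eq:lower}
(1-q)\nu^*(Lx)\mu^*(x)\le\om^*(x).
\end{equation}
Since $\nu\in\DD$, it follows that $\om^*\asymp\mu^*\nu^*$. As $\mu$ and $\nu$ are in $\DD$,
so is $\om$, and Lemma~\ref{le:moments} shows that
\begin{equation}\label{eq:lambda}
\lambda_n\le\frac{\mu_n}{\om_{3n}}\asymp\frac{\mu^*(n)}{\om^*(n)}\asymp\frac1{\nu^*(n)},
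\qquad n\ge1.
\end{equation}
Let $\|f\|\le1$ and $|z|=1-1/x$, so that $|z|^n\le e^{-n/x}$. Apply
Proposition~\ref{pr:projection}(b), then \eqref{eq:lambda}, and then both parts of
\eqref{eq:powers} for $\nu\in\DDD$:
$$
\nug(z)|P_\om f(z)|\lesssim1+\sum_{n\ge1}\frac{\nu^*(x)}{\nu^*(n)}\frac{e^{-n/x}}{n}
\lesssim1+\sum_{n\ge1}\left[\left(\frac nx\right)^\alpha+\left(\frac nx\right)^\beta\right]
\frac{e^{-n/x}}{n}.
$$
The right-hand side is bounded for $x\ge1$, because for each fixed $\gamma>0$
\begin{equation}\label{eq:gamma}
\sum_{n\ge1}n^{\gamma-1}e^{-n/x}\lesssim\int_0^\infty t^{\gamma-1}e^{-t/x}\,dt
=\Gamma(\gamma)x^\gamma,\qquad x\ge1.
\end{equation}
This proves (i).
\end{proof}

\subsection{The doubling hypothesis on $\om$}\label{sec4.2}

\begin{proof}[Proof of Theorem~\ref{th:omega}]
Each of the four statements implies that
$$
\nu^*(Lx)\mu^*(x)\lesssim\om^*(x),\qquad x\ge1,
$$
for some $L\ge1$. For (i) this follows from \eqref{eq:nec}, \eqref{eq:always} and
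Lemma~\ref{le:moments} applied to $\om$. For (ii), (iii) and (iv) it is \eqref{eq:MtoT},
\eqref{eq:T} and \eqref{eq:lower}, respectively. None of these inequalities used
$\nu\in\DD$. Since $\om\in\DD$ and $\om^*\le\mu^*\nu^*$, we obtain
$$
\nu^*(Lx)\mu^*(x)\lesssim\om^*(2Lx)\le\nu^*(2Lx)\mu^*(x).
$$
Thus $\nu\in\DD$, and Theorem~\ref{th:main} applies.
\end{proof}

\subsection{The Bloch type target space}\label{sec4.3}

\begin{proof}[Proof of Theorem~\ref{th:bloch}]
If (i) holds, the test function with $g(\theta)=e^{in\theta}$ gives
$n(1-r)\nug(r)\lambda_nr^{n-1}\lesssim1$. The choice of $r$ and $n$ made before
\eqref{eq:nec} satisfies $n(1-r)\ge1/3$, so \eqref{eq:nec} remains valid. The argument of
Section~\ref{sec4.2} now shows that, when $\om\in\DD$, each of (i)--(iii) implies
$\nu\in\DD$. We may therefore assume that $\nu\in\DD$.

Then (i)$\Rightarrow$(ii) follows from \eqref{eq:nec} and Lemma~\ref{le:moments}. The
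implication (ii)$\Rightarrow$(iii) was proved in Section~\ref{sec4.1}, where that step made
no use of $\Dd$. If (iii) holds, then $\mu\in\DD$ by \eqref{eq:mu}, and so
\eqref{eq:lambda} holds. For $\|f\|\le1$ and $|z|=1-1/x$,
Proposition~\ref{pr:projection}(b), \eqref{eq:powers} and \eqref{eq:gamma} give
\[
(1-|z|)\nug(z)|(P_\om f)'(z)|
\lesssim\frac1x\sum_{n\ge1}\left[1+\left(\frac nx\right)^\beta\right]e^{-(n-1)/x}
\lesssim1.\qedhere
\]
\end{proof}

\end{document}
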